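\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thma}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\title[Trilinear smoothing via convolution]{A convolution proof of the trilinear smoothing inequality for the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B20}

\begin{document}

\begin{abstract}
A short proof is given of the trilinear smoothing inequality of Christ, Durcik and Roos. Two applications of the Cauchy--Schwarz inequality lead to a linear operator, which turns out to be convolution with a measure on the curve $(t,t^2,\log t)$. Van der Corput's lemma then gives decay with exponent $1/12$.

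A shorter derivation of the Lebesgue space bounds for the triangular Hilbert transform along the parabola is included.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\zeta\in C_c^\infty(\R^2\times(\R\setminus\{0\}))$ and put
\begin{equation}\label{eq:form}
\Lambda(f_1,f_2,f_3)=\int_{\R^3}f_1(x+t,y)f_2(x,y+t^2)f_3(x,y)\,\zeta(x,y,t)\,dx\,dy\,dt .
\end{equation}
The Cauchy--Schwarz inequality gives $|\Lambda|\lesssim\|f_1\|_2\|f_2\|_2\|f_3\|_\infty$. Christ, Durcik and Roos showed that both $L^2$ norms may be weakened to Sobolev norms of negative order. This smoothing inequality \cite[Theorem 5]{CDR} is the main result of their paper, and our purpose is to give a short proof of it. It is restated, with explicit exponents, as Theorem~\ref{thm:main}. The proof is contained in \S\ref{sec:smoothing}. Its tools are the Cauchy--Schwarz inequality, Plancherel's theorem and van der Corput's lemma.

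We begin with the principal application, whose proof we also shorten.

\subsection{The triangular Hilbert transform along the parabola}
For Schwartz functions $f_1,f_2$ on $\R^2$ let
\[
T(f_1,f_2)(x,y)=\mathrm{p.v.}\int_\R f_1(x+t,y)f_2(x,y+t^2)\,\frac{dt}{t}.
\]

\begin{thma}[{\cite[Theorem 1]{CDR}}]\label{thm:singint}
If $1<p,q<\infty$, $1\le r<2$ and $1/p+1/q=1/r$, then
\[
\|T(f_1,f_2)\|_r\le C_{p,q}\|f_1\|_p\|f_2\|_q .
\]
\end{thma}

As explained in \cite{CDR}, this contains Li's bound \cite{Li} for the bilinear Hilbert transform along the parabola. A three-dimensional analogue was recently obtained by Durcik, Fraccaroli and Roos \cite{DFR}.

Besides the smoothing inequality, the original proof of Theorem~\ref{thm:singint} uses shifted maximal functions and an anisotropic multiplier theorem \cite[Theorem 2]{CDR}, for which the tree analysis of Kova\v{c} \cite{Kov} has to be redone. We need neither. A single anisotropic paraproduct suffices, and a measure preserving map of binary digits turns its dyadic model into the operator already bounded in \cite{Kov}.

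\subsection{The smoothing inequality}
Define
\[
\|f\|_{H^{(a,b)}}^2=\int_{\R^2}|\widehat f(\xi)|^2(1+\xi_1^2)^a(1+\xi_2^2)^b\,d\xi .
\]
(The same norm carries the indices $(2a,2b)$ in \cite{CDR}.)

\begin{thma}\label{thm:main}
Let $0<\sigma<1/25$. For all Schwartz functions $f_1,f_2$ and all $f_3\in L^\infty(\R^2)$,
\begin{equation}\label{eq:main}
|\Lambda(f_1,f_2,f_3)|\le C_{\zeta,\sigma}\|f_1\|_{H^{(-\sigma,0)}}\|f_2\|_{H^{(0,-\sigma)}}\|f_3\|_\infty .
\end{equation}
If in addition $\lambda\ge1$ and $\widehat{f_2}$ is supported in $\{|\xi_2|\ge\lambda\}$, then
\begin{equation}\label{eq:decay}
|\Lambda(f_1,f_2,f_3)|\le C_\zeta\,\lambda^{-1/12}\|f_1\|_2\|f_2\|_2\|f_3\|_\infty .
\end{equation}
\end{thma}

The one-dimensional prototype is due to Bourgain \cite{Bou}; see also \cite{DR}. Several proofs of \eqref{eq:main}, for some $\sigma>0$, are known. The original one splits the functions into structured and uniform parts on small cubes and ends with a sublevel set estimate. Gaitan and Lie \cite[\S11]{GL} gave a shorter proof by wave packets and a sparse--uniform dichotomy, with decay $\lambda^{-1/75}$ when both functions have frequency about $\lambda$. The inequalities of Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} cover higher degrees of multilinearity.

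The closest earlier argument, and the simplest known to us, is that of Hsu and Lin \cite{HL}. Building on \cite{GL}, they bound a fiberwise bilinear multiplier by two norms of multiplicative derivatives of its symbol. They estimate these norms by stationary phase and a variant of van der Corput's lemma, and obtain the decay $\lambda^{-1/20}(\log\lambda)^{3/20}$. Their method handles a large class of curves, whereas ours uses the algebra of the parabola.

Here is the idea. For fixed $y$, the form \eqref{eq:form} pairs $f_1(\cdot,y)$ with $f_3(\cdot,y)$ through the kernel $f_2(x,y+(u-x)^2)$. We bound the operator norm of this kernel by its Schatten $4$-norm, also known as the box norm. Up to a normalization of the fibers of $f_2$, this leads to the $L^2$ norm of
\[
\int W(x-t,\,y+t^2,\,th)\,dt,\qquad\text{where}\quad W(x,y,h)=f_2(x,y+\tfrac h2)\overline{f_2(x,y-\tfrac h2)} .
\]
This expression is linear in $W$. It translates $x$, translates $y$ and dilates $h$, so in logarithmic coordinates it is a convolution along a curve with nonvanishing torsion. Its multiplier therefore decays. The spectrum of $W$ is too spread out to concentrate where the multiplier is large, and this gives \eqref{eq:decay}.

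The box norm step is standard, and multiplicative derivatives such as $W$ occur in \cite{Bou,CDR,HL}. What appears to be new is the exact reduction to a convolution. It removes the need for stationary phase expansions, for wave packets, and for any splitting of the functions into structured and uniform parts.

\subsection*{Structure of the paper}
\begin{itemize}
\item \S\ref{sec:prelim} reduces Theorem~\ref{thm:singint} to Theorem~\ref{thm:main} and a paraproduct estimate.
\item \S\ref{sec:smoothing} proves Theorem~\ref{thm:main}. It can be read independently of the other sections.
\item \S\ref{sec:para} proves the paraproduct estimate.
\item \S\ref{sec:open} lists some questions.
\end{itemize}

\subsection*{Notation}
We use the normalization $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and $A\lesssim B$ means $A\le CB$. Constants may depend on exponents and on fixed cutoffs and intervals, but never on the functions or on frequency and scale parameters.

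Fix a smooth even $\varphi$ with $\one_{[-1,1]}\le\varphi\le\one_{[-2,2]}$ and let $\psi=\varphi-\varphi(2\,\cdot)$. The operators $S_j$ and $\Delta_j=S_j-S_{j-1}$ on $\R$ have multipliers $\varphi(2^{-j}\cdot)$ and $\psi(2^{-j}\cdot)$. A superscript $(1)$ or $(2)$ indicates the coordinate of $\R^2$ in which an operator acts.

\section{Preliminary reductions}\label{sec:prelim}

This section derives Theorem~\ref{thm:singint} from Theorem~\ref{thm:main} and the following estimate, proved in \S\ref{sec:para}.

\begin{proposition}\label{prop:para}
Let $p,q,r$ be as in Theorem~\ref{thm:singint}. Uniformly in $n$,
\[
\Big\|\sum_{|i|\le n}(\Delta_i^{(1)}f)(S_{2i}^{(2)}g)\Big\|_r\lesssim\|f\|_p\|g\|_q .
\]
\end{proposition}

\subsection{Subtracting a paraproduct}
Let
\[
T_j(f_1,f_2)(x,y)=\int f_1(x+t,y)f_2(x,y+t^2)\psi(2^jt)\,\frac{dt}t,\qquad H_jf=T_j(f,1),
\]
and let $T^N$ and $H^N$ be the sums of these operators over $|j|\le N$. For Schwartz functions, $T^N(f_1,f_2)\to T(f_1,f_2)$ pointwise. By Fatou's lemma it is enough to bound $T^N$ uniformly in $N$. Each $T^N$ is continuous from $L^p\times L^q$ to $L^r$, so we may assume that $\widehat{f_1},\widehat{f_2}$ have compact supports that avoid the coordinate axes.

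For $j,k,l\in\Z$ define
\[
R_j^{k,l}(f_1,f_2)=T_j(\Delta^{(1)}_{j+k}f_1,\Delta^{(2)}_{2j+l}f_2)-(H_j\Delta^{(1)}_{j+k}f_1)(S^{(2)}_{2j+2k}\Delta^{(2)}_{2j+l}f_2),
\]
and put $R^{k,l}=\sum_{|j|\le N}R_j^{k,l}$. Then, with only finitely many nonzero terms,
\[
T^N(f_1,f_2)=\sum_{i\in\Z}(\Delta_i^{(1)}H^Nf_1)(S_{2i}^{(2)}f_2)+\sum_{k,l\in\Z}R^{k,l}(f_1,f_2).
\]
The truncated Hilbert transforms $H^N$ are uniformly bounded on $L^p$, so Proposition~\ref{prop:para} controls the first sum. For the second we prove, with some $\delta>0$,
\begin{align}
\|R^{k,l}(f_1,f_2)\|_1&\lesssim2^{-\delta(|k|+|l|)}\|f_1\|_2\|f_2\|_2,\label{eq:gain}\\
\|R^{k,l}(f_1,f_2)\|_r&\lesssim\|f_1\|_p\|f_2\|_q\qquad(1<p,q<\infty,\ \ 1/r=1/p+1/q\le1).\label{eq:noloss}
\end{align}
The segment from $(\frac12,\frac12)$ to any other point $(1/p,1/q)$ in the range of \eqref{eq:noloss} can be prolonged slightly within that range. Bilinear Riesz--Thorin interpolation thus gives \eqref{eq:noloss} with an extra factor that decays exponentially in $|k|+|l|$. Summation over $k,l$ then proves Theorem~\ref{thm:singint}.

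\subsection{The estimate with decay}
Fix $\sigma$ as in Theorem~\ref{thm:main}. We first remove the spatial cutoff from that theorem:
\begin{equation}\label{eq:global}
\|T_0(f,g)\|_1\lesssim\|f\|_{H^{(-\sigma,0)}}\|g\|_{H^{(0,-\sigma)}} .
\end{equation}
Choose $\eta,\chi\in C_c^\infty(\R^2)$ with $\eta\ge0$, $\int\eta=1$, and $\chi=1$ within distance $4$ of the support of $\eta$. Denote their translates by $z\in\R^2$ by $\eta_z,\chi_z$. Theorem~\ref{thm:main}, with $\zeta=\eta(x,y)\psi(t)/t$, and translation invariance give
\[
\|T_0(f,g)\|_1=\int\|\eta_zT_0(\chi_zf,\chi_zg)\|_1\,dz\lesssim\int\|\chi_zf\|_{H^{(-\sigma,0)}}\|\chi_zg\|_{H^{(0,-\sigma)}}\,dz .
\]
By Plancherel's theorem in $z$ and the rapid decay of $\widehat\chi$,
\[
\int\|\chi_zf\|_{H^{(-\sigma,0)}}^2dz=\iint|\widehat\chi(\xi-\xi')|^2|\widehat f(\xi')|^2(1+\xi_1^2)^{-\sigma}d\xi\,d\xi'\lesssim\|f\|_{H^{(-\sigma,0)}}^2 .
\]
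The same holds for $g$, and \eqref{eq:global} follows by Cauchy--Schwarz.

\begin{lemma}\label{lem:gain}
With $\delta=\sigma/3$,
\[
\|R_j^{k,l}(f_1,f_2)\|_1\lesssim2^{-\delta(|k|+|l|)}\|\Delta^{(1)}_{j+k}f_1\|_2\|\Delta^{(2)}_{2j+l}f_2\|_2 .
\]
\end{lemma}

\begin{proof}
The dilation $(x,y)\mapsto(2^jx,4^jy)$ reduces this to $j=0$. Write $f=\Delta_k^{(1)}f_1$ and $g=\Delta_l^{(2)}f_2$, and normalize $\|f\|_2=\|g\|_2=1$. We must bound $R=T_0(f,g)-(H_0f)(S^{(2)}_{2k}g)$.

The multiplier of $H_0$ is a Schwartz function of $\xi_1$ vanishing at $0$, so $\|H_0f\|_2\lesssim2^{-|k|}$. If $k>0$, then $\|T_0(f,g)\|_1\lesssim2^{-\sigma k}$ by \eqref{eq:global}. If $k\le0$, then the identity
\[
T_0(f,g)(x,y)=\int_0^\infty\big(f(x+t,y)-f(x-t,y)\big)g(x,y+t^2)\psi(t)\,\frac{dt}t
\]
gives $\|T_0(f,g)\|_1\lesssim\|\partial_1f\|_2\lesssim2^k$. Hence $\|R\|_1\lesssim2^{-\sigma|k|}$ in all cases, which suffices when $|l|\le2|k|+1$.

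If $l\ge2|k|+2$, then $S^{(2)}_{2k}g=0$ and \eqref{eq:global} gives $\|R\|_1\lesssim2^{-\sigma l}$. If $l\le-2|k|-2$, then $S^{(2)}_{2k}g=g$, so
\[
R(x,y)=\int f(x+t,y)\big(g(x,y+t^2)-g(x,y)\big)\psi(t)\,\frac{dt}t
\]
and $\|R\|_1\lesssim\|\partial_2g\|_2\lesssim2^l$.
\end{proof}

Summing over $j$ by Cauchy--Schwarz and Plancherel proves \eqref{eq:gain}.

\subsection{The estimate without decay}
Let $\mu_j$ be $2^j$ times Lebesgue measure on $\{2^{-j-1}\le|t|\le2^{1-j}\}$. For $\gamma(t)=(c_1t,c_2t^2)$, the maximal operator
\[
M_\gamma u(z)=\sup_j\int|u(z+\gamma(t))|\,d\mu_j(t)
\]
is bounded on $L^s(\R^2)$ for $1<s\le\infty$. This is the theorem of Nagel, Rivi\`ere and Wainger \cite{NRW} if $c_1c_2\ne0$, and follows from the Hardy--Littlewood theorem otherwise.

\begin{lemma}\label{lem:vector}
Let $p,q,r$ be as in \eqref{eq:noloss}. For finite sequences of functions $u_j,v_j$, put $U=(\sum|u_j|^2)^{1/2}$ and $V=(\sum|v_j|^2)^{1/2}$. Then $\big\|\sum_j|T_j(u_j,v_j)|\big\|_r\lesssim\|U\|_p\|V\|_q$.
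\end{lemma}

\begin{proof}
Pair the sum with $h\ge0$ satisfying $\|h\|_{r'}=1$. Write
\[
|u_j||v_j|=\big(|u_j|^2U^{-1}V\big)^{1/2}\big(|v_j|^2V^{-1}U\big)^{1/2},
\]
where $u_j,U$ are evaluated at $(x+t,y)$, $v_j,V$ are evaluated at $(x,y+t^2)$, and $0/0=0$. Apply Cauchy--Schwarz in $(j,t,x,y)$ and translate $(x,y)$ in each factor. The pairing is then $\lesssim(A_1A_2)^{1/2}$, where
\begin{align*}
A_1&=\int U(x,y)\sup_j\int V(x-t,y+t^2)\,h(x-t,y)\,d\mu_j(t)\,dx\,dy,\\
A_2&=\int V(x,y)\sup_j\int U(x+t,y-t^2)\,h(x,y-t^2)\,d\mu_j(t)\,dx\,dy.
\end{align*}
Since $1/q+1/r'=1/p'$, H\"older's inequality in $t$ bounds the supremum in $A_1$ by
\[
\big(M_{(-t,t^2)}V^{q/p'}\big)^{p'/q}\big(M_{(-t,0)}h^{r'/p'}\big)^{p'/r'} .
\]
(For $r=1$ take $h=1$ and omit the last factor.) As $p'>1$, this has $L^{p'}$ norm $\lesssim\|V\|_q$. Thus $A_1\lesssim\|U\|_p\|V\|_q$, and $A_2$ is estimated in the same way.
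\end{proof}

Take $u_j=\Delta^{(1)}_{j+k}f_1$ and $v_j=\Delta^{(2)}_{2j+l}f_2$. Littlewood--Paley theory gives $\|U\|_p\lesssim\|f_1\|_p$ and $\|V\|_q\lesssim\|f_2\|_q$, so the lemma handles the first term of $R_j^{k,l}$. The second term is pointwise $\lesssim(M^{(1)}u_j)(M^{(2)}v_j)$, where $M$ is the Hardy--Littlewood maximal operator. It is summed by Cauchy--Schwarz in $j$ and the Fefferman--Stein inequality \cite[Chapter II]{Ste}. This proves \eqref{eq:noloss}.

\section{The trilinear smoothing inequality}\label{sec:smoothing}

We now prove Theorem~\ref{thm:main}. Its core is the following version of \eqref{eq:decay}, written in the variable $u=x+t$.

\begin{proposition}\label{prop:core}
Let $I,J,Y$ be compact intervals with $I\cap J=\emptyset$. If $f_1,f_2$ are Schwartz functions and $\widehat{f_2}$ is supported in $\{|\xi_2|\ge\lambda\}$, where $\lambda\ge1$, then
\begin{equation}\label{eq:core}
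\int_Y\int_I\Big|\int_Jf_1(u,y)f_2(x,y+(u-x)^2)\,du\Big|\,dx\,dy\lesssim\lambda^{-1/12}\|f_1\|_2\|f_2\|_2 .
\end{equation}
\end{proposition}

After reflecting $x$ and $u$ if necessary, we have $J-I=[a,b]$ with $a>0$. Split $f_2$ according to the sign of $\xi_2$. Complex conjugation exchanges the two signs, so we may assume that $\widehat{f_2}$ is supported in $\{\xi_2\ge\lambda\}$. Normalize $\|f_1\|_2=\|f_2\|_2=1$ and set
\[
w(x)=1+\|f_2(x,\cdot)\|_2,\qquad g_x(y)=\one_I(x)\,f_2(x,y)/w(x).
\]
Then $\|w\|_{L^2(I)}\lesssim1$ and
\begin{equation}\label{eq:fibers}
\|g_x\|_2\le\one_I(x),\qquad\operatorname{supp}\widehat{g_x}\subset[\lambda,\infty).
\end{equation}
The $g_x$ form a bounded family of Schwartz functions, which justifies the interchanges of integration below.

\subsection{Reduction to a linear operator}
Define
\[
K(y,u,u')=\int_Ig_x(y+(u-x)^2)\,\overline{g_x(y+(u'-x)^2)}\,dx .
\]
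Fix $y$. The Cauchy--Schwarz inequality, first in $x$ and then in $(u,u')$, gives
\begin{align*}
\int_Iw(x)\Big|\int_Jf_1(u,y)g_x(y+(u-x)^2)\,du\Big|\,dx
&\lesssim\Big(\int_{J^2}f_1(u,y)\overline{f_1(u',y)}K(y,u,u')\,du\,du'\Big)^{1/2}\\
&\le\|f_1(\cdot,y)\|_2\,\|K(y,\cdot,\cdot)\|_{L^2(J^2)}^{1/2}.
\end{align*}
Integrating over the bounded interval $Y$ with H\"older's inequality, we see that the left side of \eqref{eq:core} is $\lesssim\|K\|_{L^2(\R\times J^2)}^{1/2}$.

Now substitute $u=v+h/4$, $u'=v-h/4$ and $x=v-t$. If $u,u'\in J$ and $x\in I$, then $v\in J$ and hence $t\in[a,b]$. Since $(t\pm h/4)^2=t^2+h^2/16\pm th/2$, we obtain
\[
K(y,u,u')=\A W(v,\,y+h^2/16,\,h)\qquad(u,u'\in J),
\]
where
\[
W(x,y,h)=g_x(y+\tfrac h2)\,\overline{g_x(y-\tfrac h2)},\qquad
\A W(x,y,h)=\int_a^bW(x-t,\,y+t^2,\,th)\,dt .
\]
The shift of $y$ does not affect the $L^2$ norm, so $\|K\|_{L^2(\R\times J^2)}\le\|\A W\|_{L^2(\R^3)}$. Proposition~\ref{prop:core} therefore follows from
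\begin{equation}\label{eq:linear}
\|\A W\|_{L^2(\R^3)}^2\lesssim\lambda^{-1/3}.
\end{equation}

\subsection{A convolution estimate}
In this subsection $\widehat W(x,s,\omega)$ denotes the Fourier transform in $(y,h)$ only. Direct computation gives
\[
\widehat W(x,s,\omega)=\widehat{g_x}(\omega+\tfrac s2)\,\overline{\widehat{g_x}(\omega-\tfrac s2)},\qquad
\widehat{\A W}(x,s,\omega)=\int_a^b\widehat W(x-t,s,\omega/t)\,e^{2\pi ist^2}\,\frac{dt}t .
\]
By \eqref{eq:fibers}, the first function vanishes for $\omega<\lambda$, and the second vanishes for $\omega<a\lambda$. To diagonalize the dilation, take the Mellin transform in $\omega$:
\[
\U W(x,s,\tau)=\int_0^\infty\widehat W(x,s,\omega)\,\omega^{-1/2-2\pi i\tau}\,d\omega .
\]
This is the Fourier transform in $\rho$ of $e^{\rho/2}\widehat W(x,s,e^\rho)$. By Plancherel's theorem, $\U$ therefore preserves the $L^2$ norms of $W(x,\cdot,\cdot)$ and $\A W(x,\cdot,\cdot)$. Together with \eqref{eq:fibers} and Cauchy--Schwarz in $\omega$, this gives two bounds:
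\begin{equation}\label{eq:two}
\iint|\U W(x,s,\tau)|^2\,ds\,d\tau=\|g_x\|_2^4\le\one_I(x),\qquad
|\U W(x,s,\tau)|\le\lambda^{-1/2}\one_I(x).
\end{equation}
Moreover, the substitution $\omega\mapsto t\omega$ shows that
\begin{equation}\label{eq:conv}
\U\A W(x,s,\tau)=\int_a^b\U W(x-t,s,\tau)\,e^{2\pi i(st^2-\tau\log t)}\,t^{-1/2}\,dt .
\end{equation}
For fixed $(s,\tau)$ this is a convolution in $x$. Its multiplier is
\[
m(\xi,s,\tau)=\int_a^be^{2\pi i(-\xi t+st^2-\tau\log t)}\,t^{-1/2}\,dt .
\]

\begin{lemma}\label{lem:vdc}
Uniformly in $\xi\in\R$, we have $|m(\xi,s,\tau)|\lesssim(1+|s|+|\tau|)^{-1/3}$.
\end{lemma}

\begin{proof}
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste} states that if $\phi$ is real and smooth, $n\ge2$, and $|\phi^{(n)}|\ge\mu>0$ on $[a,b]$, then
\[
\Big|\int_a^be^{2\pi i\phi(t)}\alpha(t)\,dt\Big|\le C_n\,\mu^{-1/n}\Big(|\alpha(b)|+\int_a^b|\alpha'|\Big).
\]
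Our phase has $\phi''=2s+\tau t^{-2}$ and $\phi'''=-2\tau t^{-3}$. If $|\tau|\le a^2|s|$, then $|\phi''|\ge|s|\gtrsim|s|+|\tau|$. Otherwise $|\phi'''|\ge2b^{-3}|\tau|\gtrsim|s|+|\tau|$. Together with $|m|\lesssim1$, this proves the lemma.
\end{proof}

By \eqref{eq:conv}, Plancherel's theorem in $x$, and the lemma,
\[
\|\A W\|_2^2\lesssim\int_I\iint(|s|+|\tau|)^{-2/3}\,|\U W(x,s,\tau)|^2\,ds\,d\tau\,dx .
\]
Use the first bound in \eqref{eq:two} where $|s|+|\tau|>\lambda^{1/2}$, and the second bound elsewhere. This yields
\[
\|\A W\|_2^2\lesssim\lambda^{-1/3}+\lambda^{-1}\iint_{|s|+|\tau|\le\lambda^{1/2}}(|s|+|\tau|)^{-2/3}\,ds\,d\tau\lesssim\lambda^{-1/3}.
\]
This is \eqref{eq:linear}, and Proposition~\ref{prop:core} is proved. \qed

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
Let
\[
B_\zeta(f_1,f_2)(x,y)=\int f_1(x+t,y)f_2(x,y+t^2)\zeta(x,y,t)\,dt ,
\]
so that $|\Lambda|\le\|B_\zeta(f_1,f_2)\|_1\|f_3\|_\infty$. Cauchy--Schwarz in $(x,y)$ gives the trivial bound
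\begin{equation}\label{eq:trivial}
\|B_\zeta(f_1,f_2)\|_1\lesssim\|f_1\|_2\|f_2\|_2 .
\end{equation}

The support of $(x,y,u)\mapsto\zeta(x,y,u-x)$ is compact and avoids the plane $u=x$. By a finite partition of unity, we may assume that it lies in a box $I\times Y\times J$ with $I\cap J=\emptyset$. Fourier inversion in $u$ gives
\[
\zeta(x,y,u-x)=\int c(x,y,\theta)\,e^{2\pi i\theta u}\,d\theta,\qquad|c(x,y,\theta)|\lesssim(1+\theta^2)^{-1}.
\]
Apply Proposition~\ref{prop:core} to $e^{2\pi i\theta u}f_1(u,y)$ and $f_2$, and integrate in $\theta$. This proves \eqref{eq:decay}, or equivalently the corresponding $L^1$ bound for $B_\zeta$.

For \eqref{eq:main}, put $P_0=S_0$ and $P_k=\Delta_k$ for $k\ge1$. Let $f_{1,k}=P^{(1)}_kf_1$ and $f_{2,l}=P^{(2)}_lf_2$. We claim that
\begin{equation}\label{eq:min}
\|B_\zeta(f_{1,k},f_{2,l})\|_1\lesssim\min(2^{-l/12},2^{l-k})\,\|f_{1,k}\|_2\|f_{2,l}\|_2\qquad(k,l\ge0).
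\end{equation}
The first bound is \eqref{eq:decay} if $l\ge1$, and \eqref{eq:trivial} if $l=0$. The second follows from \eqref{eq:trivial} if $k=0$. If $k\ge1$, write $f_{1,k}=\partial_1F$ with $\|F\|_2\lesssim2^{-k}\|f_{1,k}\|_2$. Integration by parts in $t$ gives
\[
B_\zeta(f_{1,k},f_{2,l})=-B_{2t\zeta}(F,\partial_2f_{2,l})-B_{\partial_t\zeta}(F,f_{2,l}).
\]
Since $\|\partial_2f_{2,l}\|_2\lesssim2^l\|f_{2,l}\|_2$, the second bound again follows from \eqref{eq:trivial}.

The minimum in \eqref{eq:min} is at most $(2^{-l/12})^{24/25}(2^{l-k})^{1/25}=2^{-(k+l)/25}$. Also
\[
\|f_{1,k}\|_2\lesssim2^{\sigma k}\|f_1\|_{H^{(-\sigma,0)}},\qquad\|f_{2,l}\|_2\lesssim2^{\sigma l}\|f_2\|_{H^{(0,-\sigma)}} .
\]
The sum over $k,l\ge0$ converges for $\sigma<1/25$, which proves \eqref{eq:main}. \qed

\section{The paraproduct}\label{sec:para}

It remains to prove Proposition~\ref{prop:para}. Let $E_i$ denote conditional expectation with respect to the dyadic intervals of length $2^{-i}$, and put $D_i=S_i-E_i$. We use two published results. The first is Kova\v{c}'s theorem \cite[Theorem 1(a)]{Kov}, with the coordinates interchanged: if $1<p,q<\infty$ and $1/r=1/p+1/q>1/2$, then
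\begin{equation}\label{eq:kovac}
\Big\|\sum_{k\in\Z}(E^{(1)}_{k+1}F-E^{(1)}_kF)(E^{(2)}_kG)\Big\|_r\lesssim\|F\|_p\|G\|_q .
\end{equation}
The second is the square function estimate of Jones, Seeger and Wright \cite{JSW}:
\begin{equation}\label{eq:jsw}
\Big\|\Big(\sum_{i\in\Z}|D_iu|^2\Big)^{1/2}\Big\|_{L^s(\R)}\lesssim\|u\|_{L^s(\R)}\qquad(1<s<\infty).
\end{equation}
Below, operators applied to $f$ act in the first coordinate, and operators applied to $g$ act in the second.

\subsection{Passing to the dyadic model}
This step follows \cite[\S6]{Kov}. Summation by parts gives
\begin{align*}
\sum_{|i|\le n}\Delta_if\cdot S_{2i}g={}&\sum_{|i|\le n}(E_i-E_{i-1})f\cdot E_{2i}g\\
&+\sum_{|i|\le n}\Delta_if\cdot D_{2i}g-\sum_{i=-n}^{n-1}D_if\cdot(E_{2i+2}-E_{2i})g\\
&+D_nf\cdot E_{2n}g-D_{-n-1}f\cdot E_{-2n}g .
\end{align*}
The last line is bounded by H\"older's inequality. Each sum in the middle line is pointwise at most a product of two square functions. These are controlled by \eqref{eq:jsw} and by the Littlewood--Paley and dyadic square function estimates. Only the first sum on the right remains.

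\subsection{Removing the anisotropy}
The idea is to slow down the filtration in $x$ by inserting idle digits. A different martingale approach to general dilations was given by Kova\v{c} and \v{S}kreb \cite{KS}.

After a dilation $(x,y)\mapsto(2^jx,4^jy)$, the remaining sum takes the form
\[
\Pi(f,g)=\sum_{i=1}^L(E_i-E_{i-1})f\cdot E_{2i}g .
\]
It acts separately on each dyadic unit square. By H\"older's inequality for sums, we may assume that $f$ and $g$ are supported in $[0,1)^2$. Replacing $f$ by $(E_L-E_0)f$ leaves $\Pi(f,g)$ unchanged and at most doubles $\|f\|_p$. So we may also assume that $E_0f=0$ and $E_Lf=f$.

In terms of binary expansions, define
\[
\kappa\Big(\sum_{k\ge1}b_k2^{-k}\Big)=\sum_{i\ge1}b_{2i+1}2^{-i}.
\]
The digits are independent and identically distributed, so $\kappa$ preserves Lebesgue measure on $[0,1)$. Let $f^\kappa(x,y)=f(\kappa(x),y)$ on $[0,1)^2$, extended by zero. The first $2i+1$ or $2i+2$ digits of $x$ determine the first $i$ digits of $\kappa(x)$ and are independent of the others. Hence
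\[
E_{2i+1}(f^\kappa)=E_{2i+2}(f^\kappa)=(E_if)^\kappa\quad(i\ge0),\qquad E_k(f^\kappa)=0\quad(k\le0).
\]
Also $E_k(g^\kappa)=(E_kg)^\kappa$ for $k\ge0$, because here $E_k$ acts in $y$. Consequently only the indices $k=2i$ with $1\le i\le L$ contribute to the sum
\[
\sum_{k\in\Z}(E_{k+1}-E_k)(f^\kappa)\cdot E_k(g^\kappa),
\]
and this sum equals $\Pi(f,g)^\kappa$. Since $\kappa$ preserves all Lebesgue norms, \eqref{eq:kovac} gives $\|\Pi(f,g)\|_r\lesssim\|f\|_p\|g\|_q$. This proves Proposition~\ref{prop:para} and completes the proof of Theorem~\ref{thm:singint}. \qed

\section{Some open problems}\label{sec:open}

1. We do not know the best exponent in \eqref{eq:decay}. The passage from the operator norm to the Schatten $4$-norm is a likely source of loss.

2. The kernel $K$ can be formed for any curve $(t,\gamma(t))$, but the exact convolution structure came from the expansion of $(t\pm h/4)^2$. Is there an equally short argument, with a generalized Radon transform in place of $\A$, for the curves treated in \cite{HL}?

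3. The restriction $r<2$ entered only through \eqref{eq:kovac}. An extension of that inequality to exponents $1<p,q<\infty$ with $r\ge2$ would extend Theorem~\ref{thm:singint} to the same exponents.

\end{document}
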